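\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vm}{V^{(-)}}
\newcommand{\dist}{\operatorname{dist}}

\title{Convergence of the matching ratio by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The controllability parameter of a network is determined by its directed matching ratio. Beringer and Tim\'ar proved that this ratio is concentrated in the configuration model, that its mean converges along locally convergent graph sequences, and that it converges almost surely for randomly oriented graphs and for preferential attachment graphs. We give short proofs of these results. The main observation is that a local limit of maximum matchings has no augmenting path, and is therefore optimal among the unimodular matchings of the limit graph. The argument uses no local algorithm and no assumption on the degrees. All the concentration estimates follow from one bounded differences lemma.
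\end{abstract}

\section{Introduction and results}

Liu, Slotine and Barab\'asi \cite{LSB} linked the control of a directed network $G$ to its matchings. The proportion $n_D(G)$ of nodes that have to be driven from outside is $1-m(G)$, where $m(G)$ is the directed matching ratio. Simulations and statistical physics led them to two predictions: the ratio is essentially fixed by the degrees when the edges are rewired at random, and it has a limit in the usual models of large networks. Beringer and Tim\'ar turned these predictions into Theorems 1.1 and 1.2 of \cite{BT}. This paper gives simpler proofs of both theorems.

The first theorem concerns rewiring. The two models in it are described in Subsection \ref{ss.models}.

\begin{thm}[Concentration for prescribed degrees]\label{thm.conc}
Let $G$ be the directed configuration model on $n$ vertices, with either

1) prescribed in- and out-degrees, or

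2) prescribed total degrees.

\noindent In both cases, if the total degrees $d_1,\dots,d_n$ are not all zero, then for every $\eps>0$
\[
\pr\big(|m(G)-\ex(m(G))|>\eps\big)\le 2\exp\left\{-\frac{2\eps^2n^2}{9\sum_{k=1}^n d_k}\right\}.
\]
\end{thm}

The exponents in \cite{BT} are $-\eps^2n^2/(8\sum_k d_k^2)$ in case 1) and $-\eps^2n^2/(32\sum_k d_k^2)$ in case 2). Theorem \ref{thm.conc} implies both bounds, since $d_k\le d_k^2$ and $2/9>1/8$.

The second theorem is the main one. Here $\Vm(M)$ denotes the set of vertices covered by $M$ if the graph is undirected, and the set of tails of the edges of $M$ if it is directed. The other terms are defined in Subsection \ref{ss.defs}.

\begin{thm}[Convergence of the matching ratio]\label{thm.main}
1) If the random finite graphs $G_n$, directed or undirected, have local weak limit $(G,o)$, then
\[
\lim_{n\to\infty}\ex(m(G_n))=\sup_M\pr\big(o\in\Vm(M)\big),
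\]
where $M$ ranges over the random matchings of $G$ for which $(G,M,o)$ is unimodular. The supremum is attained.

2) Suppose that the undirected random graphs $G_n$ converge to $(G,o)$ almost surely in the local weak sense. Suppose also that $G_n$ has $n$ vertices or, more generally, that $|V(G_n)|/\log n\to\infty$ almost surely. Orient the edges of $G_n$ by independent fair coins, and call the result $G_n^d$. Then $\ex(m(G_n^d))$ has a limit, and $m(G_n^d)$ tends to it almost surely.

3) For the directed preferential attachment graphs $G_n$, the mean $\ex(m(G_n))$ has a limit, and $m(G_n)$ tends to it almost surely.
\end{thm}

The size condition in part 2) is absent from the statement in \cite{BT}, but the proof there assumes $n$ vertices. Remark \ref{rem.hyp} shows that such a condition is necessary.

For deterministic undirected graphs of bounded degree, the existence of the limit in part 1) goes back to Nguyen and Onak \cite{NO} and to Elek and Lippner \cite{EL}. Both papers produce a nearly maximum matching by a local rule that removes short augmenting paths. Bordenave, Lelarge and Salez \cite{BLS} dispensed with the degree bound by analysing the monomer-dimer model and letting its temperature tend to zero; see also \cite{ACFK} for the related approach through the matching measure. The proof in \cite{BT} follows \cite{EL}. It constructs factor of IID matchings of the limit without short augmenting paths, approximates them by rules that read a finite ball, and runs these rules on $G_n$. The errors are controlled under the assumption that the limit has finite expected degree \cite[Theorem 3.3]{BT}.

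In each of these proofs the work lies in approximating the matching ratio by a local quantity. In Subsection \ref{ss.mean} we omit this step altogether. We take a maximum matching of each $G_n$ and pass to a subsequential limit. The limit is a unimodular matching without augmenting paths. Berge's argument \cite{Be}, with counting replaced by mass transport, shows that every such matching attains the supremum. Hence all limit points of $\ex(m(G_n))$ coincide.

The ingredients of this argument are known. Subsequential limits are the usual way to get the inequality $\limsup\le\sup$ in the objective method, see \cite{Al} and \cite[Section 4.1]{ELMP}; in those papers the reverse inequality comes from constructing matchings of the finite graphs. Our Lemma \ref{lem.berge} is the limiting case of \cite[Lemma 3.7]{BT}, which concerns matchings without short augmenting paths, and our way of excluding infinite paths appears in the proof of \cite[Proposition 1.2]{EL}. Lemma \ref{lem.coupling} is a version of the relatively independent joining from ergodic theory; compare \cite[Section 2.5]{BHK}. What seems to be new is that these facts already give both inequalities. We prove both lemmas in full.

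In Subsection \ref{ss.as} we deduce parts 2) and 3) from part 1) and the lemma that also gives Theorem \ref{thm.conc}. This lemma replaces three martingale arguments of \cite{BT}, as well as the almost sure local convergence of randomly oriented graphs proved there. Apart from basic measure theory we quote three results: weak limits of unimodular graphs are unimodular, McDiarmid's inequality, and the local limit of preferential attachment graphs. The last one is needed only for part 3), where \cite{BT} uses it too.

Substituting $n_D=1-m$ gives the versions for controllability, Theorems 1.3 and 1.4 of \cite{BT}.

\begin{cor}[The controllability parameter]
For directed graphs, Theorems \ref{thm.conc} and \ref{thm.main} hold with $n_D$ in place of $m$. The limit in part 1) of Theorem \ref{thm.main} becomes $\inf_M\pr(o\notin\Vm(M))$.
\end{cor}

\subsection{Notation}

Graphs are locally finite and may have loops and parallel edges. Finite graphs have at least one vertex, and rooted graphs are connected. A directed edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. Distances ignore orientations, and $B_G(x,R)$ is the subgraph induced by the vertices within distance $R$ of $x$, rooted at $x$. A graph may carry decorations, such as vertex labels or distinguished sets of edges, and isomorphisms must preserve them. We write $[n]=\{1,\dots,n\}$.

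\subsection{Matchings and local convergence}\label{ss.defs}

The following convention lets us treat directed and undirected graphs at once. For a directed graph $G$, let $G'$ be its \emph{bipartite representation}: it has two vertices $x^-,x^+$ for each vertex $x$ of $G$, and an edge $\{x^-,y^+\}$ for each edge $(x,y)$. For an undirected graph $G$, let $G'$ be $G$ without its loops, and put $x^-=x$.

\begin{defi}[Matching and matching ratio]
A \emph{matching} $M$ of $G$ is a set of edges that correspond to pairwise disjoint edges of $G'$. We put
\[
\Vm(M)=\{x\in V(G): x^-\text{ is covered by }M\}.
\]
The \emph{matching ratio} of a finite graph is $m(G)=\max_M|\Vm(M)|/|V(G)|$.
\end{defi}

Thus in a directed graph no two edges of a matching share a head or share a tail, and $|\Vm(M)|=|M|$. In an undirected graph $|\Vm(M)|=2|M|$. Parallel edges are interchangeable, so we regard a matching as a set of pairs of vertices.

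An \emph{augmenting path} for $M$ is a finite path in $G'$ that joins two distinct uncovered vertices and whose edges lie alternately outside and inside $M$. A maximum matching of a finite graph has no such path, because exchanging the edges along it would give a larger matching.

\begin{defi}[Local weak convergence]
Let $G_n$ be random finite graphs and, given $G_n$, let $o_n$ be a uniform vertex. The sequence \emph{converges in the local weak sense} to the random rooted graph $(G,o)$ if, for every $R$, the law of the isomorphism class of $B_{G_n}(o_n,R)$ converges to that of $B_G(o,R)$. It converges to $(G,o)$ \emph{almost surely in the local weak sense} if the $G_n$ are defined on one probability space and almost every realization, viewed as a deterministic sequence, converges to $(G,o)$.
\end{defi}

\begin{defi}[Unimodularity]
A random rooted graph $(G,o)$, possibly decorated, is \emph{unimodular} if it satisfies the Mass Transport Principle
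\begin{equation}\label{eq.mtp}
\ex\sum_{x\in V(G)}f(G,o,x)=\ex\sum_{x\in V(G)}f(G,x,o)
\end{equation}
for every Borel function $f\ge0$ of the isomorphism class of a graph with two ordered roots. We call $f(G,x,y)$ the mass sent from $x$ to $y$.
\end{defi}

Summing only over the neighbours of $o$, as in \cite{BT}, gives an equivalent definition \cite[Proposition 2.2]{AL}. The component of a uniform root in a random finite decorated graph is unimodular. A local weak limit of unimodular decorated graphs is again unimodular, with no condition on the degrees; see \cite[Section 3.2]{BS}, \cite[Section 2]{AL} or \cite[Section 2.2]{AHNR}.

\subsection{The network models}\label{ss.models}

\noindent\textbf{Directed configuration model.}
If the in- and out-degrees are prescribed, each vertex receives the corresponding numbers of head and tail half-edges, and the tails are joined to the heads by a uniform bijection. If only the total degrees are prescribed, vertex $k$ receives $d_k$ half-edges. These are paired uniformly, after a uniform one is discarded if their number is odd, and each resulting edge is oriented by an independent fair coin.

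\medskip
\noindent\textbf{Preferential attachment graphs.}
Fix an integer $r\ge1$ and $\alpha\in[0,1)$. The graph $G_1$ is a single vertex, and $G_2$ has $r$ edges from $2$ to $1$. For $k\ge3$ we obtain $G_k$ from $G_{k-1}$ by adding the vertex $k$ and $r$ edges with tail $k$. Given $G_{k-1}$, their heads are independent, and each of them equals $j\in[k-1]$ with probability
\begin{equation}\label{eq.pa}
\frac{\alpha}{k-1}+(1-\alpha)\frac{\deg_{G_{k-1}}j}{2r(k-2)},
\end{equation}
where $\deg$ is the total degree.

Berger, Borgs, Chayes and Saberi \cite[Theorem 2.2 and Corollary 2.3]{BBCS} proved the following for $r\ge2$. There is a locally finite random rooted tree $(T,o)$ whose vertices carry birth times $y_v\in[0,1]$, almost surely different at adjacent vertices, with this property. For every $R$, every $\eps>0$ and all large $n$, one can couple $(T,o)$ with $(G_n,o_n)$ so that, with probability at least $1-\eps$, there is a rooted isomorphism $\varphi$ from $B_T(o,R)$ to the undirected ball $B_{G_n}(o_n,R)$ with $|y_v-\varphi(v)/n|\le\eps$ for all $v$.

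Orient each edge of $T$ towards its endpoint with the smaller birth time. Then $\varphi$ preserves orientations unless two adjacent vertices of $B_T(o,R)$ have birth times within $2\eps$ of each other, and the probability of this tends to $0$ with $\eps$. So for $r\ge2$ the \emph{directed} graphs $G_n$ converge in the local weak sense. We will treat $r=1$ by a direct computation.

\section{Concentration of the matching ratio}\label{s.conc}

We use McDiarmid's inequality \cite{McD} in the following form. If $F$ is a function of independent random variables $Z_1,\dots,Z_s$, and changing any one of them changes $F$ by at most $c$, then
\[
\pr(|F-\ex F|>t)\le2\exp\{-2t^2/(sc^2)\}\qquad\text{for all }t>0.
\]
Call a set of directed edges a \emph{star} if they have a common head or a common tail. The effect of a star on the matching number was already used in \cite[Lemma 2.1]{BT}.

\begin{lemma}\label{lem.star}
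Let $H$ be a finite directed graph on $[n]$ that is a function of independent random variables $Z_1,\dots,Z_s$. Suppose that whenever one variable is changed, the old and the new graph can be made equal by deleting at most $c$ stars from each. Then
\[
\pr\big(|m(H)-\ex(m(H))|>\eps\big)\le2\exp\left\{-\frac{2\eps^2n^2}{sc^2}\right\}.
\]
\end{lemma}

\begin{proof}
A matching contains at most one edge of any star. So if $\nu$ is the size of a maximum matching in the common subgraph left by the deletions, then the old and the new value of $n\,m(H)$ both lie in $[\nu,\nu+c]$. Apply McDiarmid's inequality to $F=n\,m(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.conc}]
Let $D=\sum_kd_k$. Both models are functions of a uniform permutation $\pi$ of $[s]$, with $s\le D$. In case 1), take $s=D/2$ and join the $a$th tail to the $\pi(a)$th head. In case 2), take $s=D$ and, for $a\le D/2$, draw an edge from half-edge number $\pi(2a-1)$ to half-edge number $\pi(2a)$. In both cases each value of $\pi$ enters at most one edge.

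Generate $\pi$ by the Fisher--Yates shuffle. That is, take independent $Z_i$ uniform on $[i]$, let $\tau_i$ exchange $i$ and $Z_i$, and put $\pi=\tau_1\circ\dots\circ\tau_s$. Since $Z_s=\pi^{-1}(s)$, induction on $s$ shows that every permutation arises exactly once, so $\pi$ is uniform. Replacing $Z_i$ by $Z_i'$ can change $\pi(a)$ only if $\tau_{i+1}\circ\dots\circ\tau_s(a)\in\{i,Z_i,Z_i'\}$. Hence at most three edges change. A single edge is a star, so Lemma \ref{lem.star} applies with $c=3$.
\end{proof}

\section{Convergence of the matching ratio}

We first prove part 1) of Theorem \ref{thm.main}, and then combine it with Lemma \ref{lem.star} to get parts 2) and 3).

\subsection{Convergence of the mean}\label{ss.mean}

\begin{defi}[Unimodular matchings]
A \emph{unimodular matching} of a unimodular graph $(G,o)$ is a random matching $M$ of $G$, possibly using extra randomness, such that $(G,M,o)$ is unimodular. We write $m_E(G,o)$ for the supremum of $\pr(o\in\Vm(M))$ over all such $M$.
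\end{defi}

To compare two unimodular matchings, we need them on the same graph. It is enough to sample them independently given the graph.

\begin{lemma}\label{lem.coupling}
Any two unimodular matchings $M$ and $N$ of $(G,o)$ can be coupled so that $(G,M,N,o)$ is unimodular.
\end{lemma}

\begin{proof}
Give the vertices IID uniform labels from $[0,1]$, independent of the matchings, and regard the labels as part of $G$. This preserves unimodularity, as one sees by averaging $f$ over the labels in \eqref{eq.mtp}. The labels are almost surely distinct, so we may use them as the names of the vertices. Listing the vertices by distance from $o$ and then by label encodes a matching as a point of $\{0,1\}^{\N\times\N}$. Hence $M$ has a regular conditional law $\kappa_{G,o}$ given $(G,o)$, which is a probability measure on the matchings of $G$. We claim that it does not depend on the root:
\begin{equation}\label{eq.root}
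\text{almost surely, }\kappa_{G,o}=\kappa_{G,x}\text{ for all }x\in V(G).
\end{equation}

Define a measure $\lambda$ on triples $(G,o,x)$ by $\int F\,d\lambda=\ex\sum_xF(G,o,x)$. It is $\sigma$-finite, being finite on each set where $\dist(o,x)\le R$ and $B_G(o,R)$ has at most $\ell$ vertices. By \eqref{eq.mtp} it is invariant under exchanging $o$ and $x$. Using first the unimodularity of $(G,M,o)$ and then this invariance, we get for every Borel $f\ge0$
\begin{align*}
\iint f(G,M,o,x)\,\kappa_{G,o}(dM)\,d\lambda
&=\iint f(G,M,x,o)\,\kappa_{G,o}(dM)\,d\lambda\\
&=\iint f(G,M,o,x)\,\kappa_{G,x}(dM)\,d\lambda.
\end{align*}
So $\kappa_{G,o}$ and $\kappa_{G,x}$ are disintegrations of the same measure over $\lambda$. They therefore agree $\lambda$-almost everywhere, which is \eqref{eq.root}.

Define $\kappa'_{G,o}$ from $N$ in the same way. Given $(G,o)$, sample $(M,N)$ from $\kappa_{G,o}\otimes\kappa'_{G,o}$. For Borel $f\ge0$ put
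\[
F(G,x,y)=\iint f(G,M,N,x,y)\,\kappa_{G,x}(dM)\,\kappa'_{G,x}(dN).
\]
The expected mass that $o$ sends under $f$ is $\ex\sum_xF(G,o,x)$. By \eqref{eq.root} for $\kappa$ and $\kappa'$, the expected mass that it receives is $\ex\sum_xF(G,x,o)$. These are equal because $(G,o)$ is unimodular. Finally, forget the labels.
\end{proof}

The next lemma is Berge's theorem for unimodular graphs.

\begin{lemma}\label{lem.berge}
Let $M$ be a unimodular matching of $(G,o)$ such that almost surely no augmenting path for $M$ starts at $o^-$. Then $\pr(o\in\Vm(M))=m_E(G,o)$.
\end{lemma}

\begin{proof}
Let $N$ be any unimodular matching, coupled with $M$ by Lemma \ref{lem.coupling}, and put
\[
A=\Vm(N)\setminus\Vm(M),\qquad B=\Vm(M)\setminus\Vm(N).
\]
We must show that $\pr(o\in A)\le\pr(o\in B)$. In the subgraph $M\triangle N$ of $G'$ all degrees are at most two, and the vertices of degree one are those covered by exactly one of the matchings. So for $x\in A$ the component $P_x$ of $x^-$ is an alternating path, finite or one-way infinite, that starts at $x^-$ with an edge of $N$.

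Let $y$ send unit mass to $x$ if $x\in A$ and $P_x$ is an infinite path containing $y^-$. Each vertex sends mass at most one. If $o\in A$ and $P_o$ is infinite, then $o$ receives infinite mass. By \eqref{eq.mtp}, this event has probability zero.

Thus, almost surely on the event $\{o\in A\}$, the path $P_o$ is finite. Its last edge is not in $N$, since otherwise $P_o$ would be an augmenting path for $M$. So its last edge is in $M$ and its length is even, and hence it ends at $y^-$ for some $y\in B$. Now let $x\in A$ send unit mass to $y\in B$ if $P_x$ ends at $y^-$. The root almost surely sends mass $\mathbf 1_{\{o\in A\}}$, and it receives at most $\mathbf 1_{\{o\in B\}}$. By \eqref{eq.mtp}, $\pr(o\in A)\le\pr(o\in B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, part 1)]
Let $M_n$ be a maximum matching of $G_n$, chosen before the uniform root $o_n$. Then $\ex(m(G_n))=\pr(o_n\in\Vm(M_n))$.

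For each $R$ the laws of $B_{G_n}(o_n,R)$ converge on a countable set, so they are tight. A finite ball has only finitely many matchings, so the laws of the balls decorated by $M_n$ are tight as well. By a diagonal argument and Kolmogorov's extension theorem, every subsequence has a further subsequence along which $(G_n,M_n,o_n)$ converges in the local weak sense to some $(G,M,o)$. This limit is unimodular, and $M$ is a matching, because this can be checked in balls.

The event that an augmenting path with at most $R$ edges starts at $o^-$ is determined by the decorated ball of radius $R+1$. It has probability zero for every $M_n$, and hence for $M$. Since $R$ is arbitrary, Lemma \ref{lem.berge} applies to $M$. Along our subsequence we therefore have
\[
\ex(m(G_n))=\pr\big(o_n\in\Vm(M_n)\big)\longrightarrow\pr\big(o\in\Vm(M)\big)=m_E(G,o).
\]
The right-hand side does not depend on the subsequence, so the whole sequence converges to it. The supremum is attained by $M$.
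\end{proof}

\subsection{Almost sure convergence}\label{ss.as}

In both remaining cases we show that the mean converges and that the deviation probabilities are summable. The Borel--Cantelli lemma then finishes the proof.

\subsubsection{Randomly oriented graphs}

\begin{proof}[Proof of Theorem \ref{thm.main}, part 2)]
Condition on the sequence $(G_n)$. We may thus assume that it is deterministic, converges to $(G,o)$ and satisfies $|V(G_n)|/\log n\to\infty$. Let $G^d$ be $G$ oriented by independent fair coins. A ball of $G_n^d$ is a ball of $G_n$ oriented by such coins, so the random graphs $G_n^d$ converge to $(G^d,o)$ in the local weak sense. By part 1), $\ex(m(G_n^d))\to m_E(G^d,o)$.

Number the vertices of $G_n$, and let $Z_k$ record the orientations of the edges whose larger endpoint is $k$. These variables are independent. Changing $Z_k$ affects only edges at $k$, and these form two stars. Lemma \ref{lem.star} with $s=|V(G_n)|$ and $c=2$ gives
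\[
\pr\big(|m(G_n^d)-\ex(m(G_n^d))|>\eps\big)\le2\exp\{-\eps^2|V(G_n)|/2\},
\]
which is summable for every $\eps>0$. Hence $m(G_n^d)\to m_E(G^d,o)$ almost surely. This constant is the same for almost every realization of $(G_n)$, so by bounded convergence it is also the limit of the unconditional means.
\end{proof}

\begin{rem}\label{rem.hyp}
Part 2) makes explicit two conventions that the proof in \cite{BT} also uses. Neither can be dropped.

First, the graphs have to grow. Let $G_n$, for $n\ge8$, be the cycle on $\lfloor\log_2n\rfloor$ vertices, oriented independently for different $n$. It becomes a directed cycle with probability at least $2/n$, so almost surely $m(G_n^d)=1$ infinitely often. But $\ex(m(G_n^d))\le3/4$, because each vertex has out-degree zero with probability $1/4$.

Second, the law of the limit must not depend on the realization. If a single coin decides whether all the $G_n$ are edgeless or all are $n$-cycles, then the limit of $m(G_n^d)$ is not constant. When the limiting law is random, the proof above still shows that $m(G_n^d)$ converges almost surely to the corresponding random value of $m_E$.
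\end{rem}

\subsubsection{Preferential attachment graphs}

We generate these graphs from independent choices by the familiar device of copying an endpoint of a uniform earlier edge, see for instance \cite{BB}.

\begin{proof}[Proof of Theorem \ref{thm.main}, part 3)]
For $r\ge2$ the mean converges by part 1) and the local convergence recalled in Subsection \ref{ss.models}. For $r=1$ no two edges share a tail, so $n\,m(G_n)$ is the number of vertices of positive in-degree. By \eqref{eq.pa}, a vertex $j\ge2$ has in-degree zero in $G_n$ with probability
\[
\prod_{k=j+1}^n\left(1-\frac{\alpha}{k-1}-\frac{1-\alpha}{2(k-2)}\right),
\]
which tends to $t^{(1+\alpha)/2}$ when $j/n\to t\in(0,1)$. Bounded convergence gives $\ex(m(G_n))\to1-\int_0^1t^{(1+\alpha)/2}\,dt=(1+\alpha)/(3+\alpha)$.

It remains to prove concentration, for any $r\ge1$ and $n\ge3$. Name the edges by the pairs $(k,i)$ with $2\le k\le n$ and $i\in[r]$, where $(k,i)$ has tail $k$. Give each edge $e=(k,i)$ with $k\ge3$ an independent instruction $Z_e$, as follows. With probability $\alpha$, it is a uniform vertex of $[k-1]$. Otherwise it is uniform among the $2r(k-2)$ symbols ``tail of $e'$'' and ``head of $e'$'', where $e'$ runs over the names of the edges of $G_{k-1}$. Process the edges in order, and let the head of $e$ be the vertex to which $Z_e$ refers. This reproduces the rule \eqref{eq.pa}.

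Say that $e''$ \emph{copies} $e'$ if $Z_{e''}$ is the symbol ``head of $e'$''. Fix $e$, and let $S$ consist of $e$ and all edges from which a chain of copyings leads to $e$. Edges copy only earlier edges, so $S$ does not depend on $Z_e$. All edges of $S$ have the same head as $e$, and no edge outside $S$ is affected by $Z_e$. So if $Z_e$ is changed, the old and the new graph become equal once the star $S$ is deleted from each. Lemma \ref{lem.star} with $s=r(n-2)$ and $c=1$ gives
\[
\pr\big(|m(G_n)-\ex(m(G_n))|>\eps\big)\le2\exp\{-2\eps^2n/r\}.
\]
This is summable for every $\eps>0$, so $m(G_n)-\ex(m(G_n))\to0$ almost surely.
\end{proof}

\end{document}
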